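# A short proof of the monodromy property for K3 surfaces with a triple-point-free model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaspers determined the poles of the motivic zeta function of a K3 surface with a triple-point-free model. Her work and Lunardon's together show that these poles give monodromy eigenvalues. We give a short proof of both results, without the Crauder–Morrison classification and without computer calculation. The eigenvalues for the extra poles come from the difference of the two rulings of a quadric.

## 1. Introduction

### Setting

Let $k$ be algebraically closed of characteristic $0$, and put $R=k[[t]]$ and $K=k((t))$. Let $X$ be a smooth, proper, geometrically connected surface over $K$ with a volume form $\omega$, for instance a K3 surface.

We assume that $X$ has a *triple-point-free model* $\mathcal X$. This is a regular, proper, flat algebraic space over $R$ with generic fibre $X$, whose special fibre $\mathcal X_k=\sum N_EE$ has strict normal crossings and has no point on three components.

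Let $\sum\nu_EE$ be the divisor of $\omega$ as a rational section of $\omega_{\mathcal X/R}(\mathcal X_{k,\mathrm{red}}-\mathcal X_k)$. The *weight* of $E$ is $w_E=\nu_E/N_E$. A *double curve* is a connected component of the intersection of two components. Each $E$ is a smooth projective surface [Kn, V.4]. The double curves on it are smooth and disjoint, and $E^\circ$ denotes their complement.

Call $E$ **lowest** if its weight is minimal. Call $E$ **conic** if it is the blow-up of $\mathbb P^2$ at finitely many distinct points (possibly none) off a smooth conic, and its double curves are the conic and the exceptional curves.

Let $\mathcal M=K_0^{\hat\mu}(\mathrm{Var}_k)[\mathbb L^{-1}]$, and let $Z=Z_{X,\omega}(T)\in\mathcal M[[T]]$ be the motivic zeta function [HN, §2]. The *order* of $Z$ at $q\in\mathbb Q$ is the least $m\ge0$ such that $Z$ is an $\mathcal M[T]$-linear combination of products $\prod(1-\mathbb L^aT^b)^{-1}$, $b>0$, each with at most $m$ factors satisfying $a/b=q$. A *pole* is a point of positive order.

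Let $\sigma$ be a topological generator of $\mathrm{Gal}(\bar K/K)=\hat\mu$. The surface $X$ has the *monodromy property* if $Z$ lies in a ring obtained from $\mathcal M[T]$ by inverting finitely many $1-\mathbb L^aT^b$, where each $\exp(2\pi ia/b)$ is an eigenvalue of $\sigma$ on $H^*(X_{\bar K},\mathbb Q_\ell)$. The characteristic polynomials of $\sigma$ have integer coefficients and do not depend on $\sigma$ or $\ell$ [LN, §3.1].

**Theorem.** *Let $\mathcal X$ be any triple-point-free model of $X$.*

**(a)** $Z\in\mathcal M\big[T,\ (1-\mathbb L^{-\nu_E}T^{N_E})^{-1} : E\text{ lowest or conic}\big]$.

**(b)** *The poles of $Z$ are exactly the numbers $-w_E$ with $E$ lowest or conic. The lowest components give a pole of order $1$ if there is only one of them, and of order $2$ otherwise. Conic components are not lowest, and they give poles of order $1$.*

**(c)** *For every conic component, $N_E$ is even and $\nu_E$ is odd. Moreover,*
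$$\prod_{E\text{ conic}}(\lambda^{N_E/2}+1)\quad\text{divides}\quad\det\big(\lambda-\sigma\mid H^2(X_{\bar K},\mathbb Q_\ell)\big).$$

**(d)** *$X$ has the monodromy property.*

### Previous work and what is new

Crauder and Morrison [CM] classified the relatively minimal triple-point-free models. For such a model of a K3 surface, in the language of [J], the lowest components form the "flowerpot" or the "chain". The conic components are the tops of the "conic-flowers".

For these models Jaspers proved (a) and (b) [J, Corollary 4.2.4, Theorem 4.3.8], using the list of 21 types of flowers and computer algebra. She proved (d) for flowerpots and for certain chains [J, Theorems 5.2.1, 5.3.1], by a case analysis of cancellations in A'Campo's formula. A computer search reduced the other chains to 63 possible counterexamples. Lunardon completed the proof of (d) by showing that these do not exist ([L1, Chapter 3]; see [L2, §4] for a summary). To my knowledge this is the only previous proof.

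The proof below is new. It uses no classification of degenerations, no contraction of threefolds, no A'Campo formula and no computer. It also applies to models that are not relatively minimal. Statement (c) appears to be new, and it excludes all 63 candidates at once.

Several ideas are borrowed:

- Proposition 1 is a version of the coarse description of flowers in [CM], proved here from scratch.
- Cancellations like (7) go back to Veys [V].
- Poincaré polynomials are used to detect poles in [HN] and [J].
- Finding an eigenvalue on the cyclic cover of a single component goes back to Loeser's work on plane curves [Lo].

### Results used

Besides textbook surface theory and the base change theorems in étale cohomology, we use two general results. The earlier proof uses both as well.

**(I) The formula for $Z$** ([BN, Theorem 7.2.1], combined with [HN, Proposition 7.2.2] if $\mathcal X$ is not a scheme). Put $x_E=\mathbb L^{-\nu_E}T^{N_E}$ and $f_E=x_E/(1-x_E)$. Then
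$$Z=\sum_E[\widetilde E^\circ]f_E+(\mathbb L-1)\sum_{C\subset E\cap E'}[\widetilde C]f_Ef_{E'},\tag{1}$$
where the second sum runs over the double curves.

The covers in (1) are as follows, with $u$ denoting a unit. Where $t=uy^{N_E}$, the $\mu_{N_E}$-torsor $\widetilde E^\circ\to E^\circ$ is given by $z^{N_E}=u$. Where $t=uy^{N_E}y'^{N_{E'}}$, the $\mu_e$-torsor $\widetilde C\to C$ is given by $s^e=u$, with $e=\gcd(N_E,N_{E'})$. In particular, $[\widetilde C]=(\mathbb L+1)[\mu_e]$ if $C$ is rational.

**(II) The largest pole** [HN, Theorems 3.2.3 and 3.3.3]. If $q$ is the largest pole of $Z$, then $\exp(2\pi iq)$ is an eigenvalue of $\sigma$ on $H^2(X_{\bar K},\mathbb Q_\ell)$. This is stated there for $k=\mathbb C$, and follows in general by the Lefschetz principle.

We use (II) only for the lowest components in (d). Parts (a)–(c) do not depend on it.

## 2. The components that are not lowest

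Fix a component $E$, and write $N,\nu,x$ for $N_E,\nu_E,x_E$. For a double curve $C$ on $E$, let $N_C,\nu_C,x_C,f_C$ be the data of the *other* component through $C$. Put
$$\alpha_C=\nu_C-N_C\nu/N .$$
Call $C$ *descending* on $E$ if $\alpha_C<0$, and *ascending* if $\alpha_C>0$. This means that the other component has smaller, respectively larger, weight. The integer $\delta(C)=N|\alpha_C|=|N\nu_C-N_C\nu|$ is the same for both components through $C$.

The divisor $\mathcal X_k$ is principal and the double curves are disjoint. Together with adjunction, this gives
$$\sum_CN_CC\sim-NE|_E,\qquad K_E\equiv-\sum_C(1-\alpha_C)C,\qquad \alpha_CC^2=2g(C)-2.\tag{2}$$

Call a double curve $D$ on $E$ *removable* in either of two cases:

- $D$ is rational and $\alpha_D=2$, so that $D$ is a $(-1)$-curve;
- $D$ is not rational and $\alpha_D=1$.

Let $S$ be the surface obtained from $E$ by contracting the rational removable curves. Let $C_1,\dots,C_r\subset S$ be the double curves that are not removable, with data $N_j,\nu_j,\alpha_j,x_j,f_j$. Then
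$$K_S\equiv-\sum_{j=1}^r(1-\alpha_j)C_j.\tag{3}$$

**Proposition 1.** *Suppose that $E$ has a descending curve, numbered $C_1$. Then $N\mid N_D$ for every removable $D$, and one of the following holds.*

| $S$ | $C_1,\dots,C_r$ | relation | divisibility |
|---|---|---|---|
| $\mathbb P^2$ | a conic | $\alpha_1=-1/2$ | $N$ divides $2N_1$ |
| $\mathbb P^2$ | a line | $\alpha_1=-2$ | $N$ divides $N_1$ |
| $\mathbb P^1$-bundle | one section | $\alpha_1=-1$ | $N$ divides $N_1$ |
| $\mathbb P^1$-bundle | two sections | $\alpha_1+\alpha_2=0$ | $N$ divides $N_1+N_2$ |

*In particular, every double curve on $E$ other than $C_1$ is ascending.*

*Proof.* We use descending induction on the weight, and prove at the same time:

$(*)$ If $C_1$ is not rational, then $\delta(C_1)$ divides $N$ and $N_1$.

*Step 1: the coefficients in (3).* Let $C$ be ascending on $E$.

If $C$ is rational, then $\alpha_C=-2/C^2$ is either $2$ or at most $1$. When it is $2$, intersecting the first relation in (2) with $C$ gives $N\mid N_C$.

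If $C$ is not rational, apply $(*)$ to the other component through $C$. It shows that $\alpha_C=\delta(C)/N$ is either $1$ or at most $1/2$, and that $N\mid N_C$ when it is $1$.

Hence $N\mid N_D$ for all removable $D$, and $\sum N_jC_j$ is divisible by $N$ in $\mathrm{Pic}\,S$. Moreover, all the coefficients $1-\alpha_j$ are nonnegative, those of non-rational curves are at least $1/2$, and $1-\alpha_1>1$.

*Step 2: the surface $S$.* By Step 1, $-K_S$ is numerically equivalent to a nonzero effective $\mathbb Q$-divisor, so $S$ has Kodaira dimension $-\infty$. If $S=\mathbb P^2$, then $r=1$ and $(1-\alpha_1)\deg C_1=3$, so $C_1$ is a line or a conic.

Otherwise $S$ has a morphism to a curve with general fibre $F\cong\mathbb P^1$, and
$$\sum_j(1-\alpha_j)\,C_j\cdot F=2.\tag{4}$$
An irreducible curve $\Gamma\ne C_1$ that meets $C_1$ is none of the $C_j$. So $K_S\cdot\Gamma<-1$, and $\Gamma^2\ge0$ by adjunction. Thus $\Gamma$ is not a component of a reducible fibre.

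If $C_1$ lay in a fibre, it would therefore be the whole support of that fibre. Then every $C_j\cdot F$ would vanish, contradicting (4). So $C_1\cdot F>0$, and (4) shows that $C_1$ is a section. Every fibre meets $C_1$ and is therefore irreducible. Thus $S$ is a $\mathbb P^1$-bundle, and no $C_j$ is a fibre.

If the base is not rational, then neither is any $C_j$, and (4) gives $\sum_{j\ge2}C_j\cdot F\le1$. If the base is rational, then $C_1^2=-2/\alpha_1>0$, so $C_j^2<0$ for $j\geq2$ by the Hodge index theorem. A Hirzebruch surface has at most one negative curve, and that curve is a section. In both cases $r\le2$ and the $C_j$ are sections.

The last two columns of the table follow by intersecting (3) and $\sum N_jC_j$ with a line or a fibre.

*Step 3: proof of $(*)$.* For one section, $\delta(C_1)=N$, which divides $N_1$. For two sections, $C_2$ is ascending and not rational. By induction, $\delta(C_1)=\delta(C_2)$ divides $N$ and $N_2$. It therefore divides $N_1$. ∎

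**Corollary 2.** *A component that is not lowest has a descending curve, and meets no other component of its own weight. The union of the lowest components is connected.*

*Proof.* Let $E$ have no descending curve. Since $\mathcal X_k$ is connected, we can join $E$ to any given lowest component by a chain of distinct components.

Suppose that the weight is not constant on this chain. Then some member of maximal weight has a neighbour of smaller weight. This member is not an end of the chain, so it has a second double curve that is not ascending. That contradicts Proposition 1.

So the whole chain, including $E$, consists of lowest components. The assertion about equal weights now follows from Proposition 1. ∎

By (2), the conic on a conic component has $\alpha=-1/2$, and the exceptional curves have $\alpha=2$. So the conic components are exactly those in the first row of the table, and none is lowest. For them, $\nu\cdot(2N_1/N)=2\nu_1+1$, so both integer factors are odd. Hence
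$$\nu\text{ is odd},\qquad N=2e\text{ is even},\qquad N_1\equiv e\pmod N.\tag{5}$$

## 3. The cyclic covers

Let $E$ be a component that is not lowest, and put $U=S\setminus\bigcup C_j$.

The function $t$ induces a section of $\mathcal O(-E)|_E^{\otimes N}$ with divisor $\sum N_CC$. Dividing it by the $N$-th power of a rational section of $\mathcal O(-E)|_E$ gives $h\in k(S)^\times$, well defined up to $N$-th powers.

By (I), $\widetilde E^\circ$ is the normalization of $E^\circ$ in the cover $z^N=h$. Where $h=uy^{N_C}$, with $u$ a unit and $y$ an equation of $C$ on $E$, the cover $\widetilde C$ is given by $s^{\gcd(N,N_C)}=u$.

On $S$, the divisor of $h$ is congruent to $\sum N_jC_j$ modulo $N$. So $\widetilde E^\circ$ extends to a $\mu_N$-torsor $\widetilde U\to U$. For removable $D$, let $P_D$ be the part of $\widetilde U$ over the image of $D$. It is $\mu_N$ if $D$ is contracted, and $\widetilde D$ otherwise. Thus
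$$[\widetilde E^\circ]=[\widetilde U]-\sum_D[P_D],\qquad(\mathbb L-1)[\widetilde D]=(\mathbb L^{\alpha_D}-1)[P_D].\tag{6}$$

**Lemma 3.** *In the four cases of Proposition 1, the following hold.*

1. *Conic. Let $Q\cong\mathbb P^1\times\mathbb P^1$ be the double plane branched along $C_1$, with ramification curve $\Delta$. Then $\widetilde U$ consists of $e=N/2$ copies of $Q\setminus\Delta$. The generator $\sigma$ permutes them cyclically, and $\sigma^e$ is the covering involution on each.*
2. *Line.* $[\widetilde U]=\mathbb L^2[\mu_N]$.
3. *One section.* $[\widetilde U]=\mathbb L[\widetilde C_1]$.
4. *Two sections.* $[\widetilde U]=(\mathbb L-1)[\widetilde C_1]$, *and* $\widetilde C_1\cong\widetilde C_2$ *equivariantly.*

*Proof.* On $\mathbb P^2$, a function whose divisor is divisible by $N$ is an $N$-th power. For a line we may therefore take $h=1$. For a conic with affine equation $\varphi$, we may take $h=\varphi^e$, by (5). The cover $z^{2e}=\varphi^e$ splits into the double planes $z^2=\zeta\varphi$ with $\zeta\in\mu_e$, and $\sigma$ multiplies $z$ by a primitive $2e$-th root of unity. This proves 1 and 2.

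In the other cases, work over a small neighbourhood $B$ of a point of the base. Write $S=B\times\mathbb P^1$ there, with a coordinate $y$ such that $C_1=\{y=0\}$ and, if $r=2$, $C_2=\{y=\infty\}$.

The divisor of $h/y^{N_1}$ is $N$ times a divisor of degree $0$ on the fibres, and the latter becomes principal after shrinking $B$. So we may take $h=uy^{N_1}$ with $u\in\mathcal O(B)^\times$. Put $e=\gcd(N,N_1)$. Then every $\widetilde C_j$ is given over $B$ by $s^e=u$. For $r=2$, the resulting isomorphism extends to the smooth projective curves $\widetilde C_1$ and $\widetilde C_2$.

If $r=1$, we may take $h=u$, so $\widetilde U=\widetilde C_1\times\mathbb A^1$ over $B$.

If $r=2$, complete $s=z^{N/e}y^{-N_1/e}$ to a basis $s,s'$ of the lattice of Laurent monomials in $z,y$. Over $B$ this gives $\widetilde U=\widetilde C_1\times\mathbb G_m$, with $\hat\mu$ acting on the coordinate $s'$ by a character. An affine line with linear action has class $\mathbb L$ in $\mathcal M$, so this $\mathbb G_m$ has class $\mathbb L-1$.

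Cutting the base into locally closed pieces proves 3 and 4. ∎

## 4. The eigenvalues: proof of (c)

The parities were proved in (5). Let $n$ be a common multiple of all the $N_E$, put $R'=k[[t^{1/n}]]$, and let $\mathcal Y$ be the normalization of $\mathcal X\otimes_RR'$.

Near $E^\circ$, where $t=uy^N$, the space $\mathcal Y$ is given by $z^N=u$ and $zy=t^{1/N}$. So it is smooth over $R'$ there, with special fibre $\widetilde E^\circ$. Let $W\subset\mathcal Y_k$ be the disjoint union of the open sets $\widetilde E^\circ$ with $E$ conic.

Let $\Psi$ be the complex of nearby cycles of $\mathcal Y$. Proper base change, which holds for algebraic spaces [St], gives $H^2(\mathcal Y_k,\Psi)=H^2(X_{\bar K},\mathbb Q_\ell)$. Smoothness gives $\Psi|_W=\mathbb Q_\ell$. So the natural map $H^2_c(W)\to H^2(W)$ factors $\sigma$-equivariantly as
$$H^2_c(W,\mathbb Q_\ell)\longrightarrow H^2(X_{\bar K},\mathbb Q_\ell)\longrightarrow H^2(W,\mathbb Q_\ell).$$
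Its image $V$ is therefore a subquotient of $H^2(X_{\bar K},\mathbb Q_\ell)$.

Let $E$ be conic, with $N=2e$. By Lemma 3, a connected component $W_0$ of $\widetilde E^\circ$ is the complement in $Q$ of $\Delta$ and a finite set. Let $\gamma\in H^2(Q)$ be the difference of the two rulings. The curve $\Delta$ has type $(1,1)$, so
$$\gamma\cdot\Delta=0,\qquad\gamma^2=-2.$$
The first equality shows that $\gamma$ comes from a class $\gamma_c\in H^2_c(W_0)$. The second shows that $\gamma_c$ pairs nontrivially with $\gamma_0=\gamma|_{W_0}$. Thus $\gamma_0$ is a nonzero element of $V$.

The covering involution of $Q$ exchanges the two rulings, so $\sigma^e\gamma_0=-\gamma_0$. The classes $\gamma_0,\sigma\gamma_0,\dots,\sigma^{e-1}\gamma_0$ live on different connected components of $W$, so they are linearly independent. They span a subspace of $V$ on which $\sigma$ has characteristic polynomial $\lambda^e+1$. The subspaces belonging to different $E$ are independent for the same reason. This proves (c). ∎

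## 5. The poles: proof of (a), (b) and (d)

### The cancellation

Let $E$ be a component that is not lowest. The terms of (1) that contain $f_E$ add up to $f_E\Theta_E$, where
$$\Theta_E=[\widetilde E^\circ]+(\mathbb L-1)\sum_C[\widetilde C]f_C .$$
For removable $D$ we have $\mathbb L^{\alpha_D}x_D=x^{N_D/N}$. So (6) gives
$$\Theta_E=\Theta'_E-\sum_D[P_D]\,\frac{1-x^{N_D/N}}{1-x_D},\qquad\text{where }\ \Theta'_E=[\widetilde U]+(\mathbb L-1)\sum_{j=1}^r[\widetilde C_j]f_j .$$
If $E$ is not conic, then $m=\sum_jN_j/N$ is a positive integer, and
$$\Theta'_E=[\widetilde U]\,\frac{1-x^m}{\prod_j(1-x_j)}.\tag{7}$$

To check (7) for $r=1$, put $c=-\alpha_1$. Lemma 3 gives $(\mathbb L-1)[\widetilde C_1]=(1-\mathbb L^{-c})[\widetilde U]$. Hence $\Theta'_E=[\widetilde U](1-\mathbb L^{-c}x_1)/(1-x_1)$, and $\mathbb L^{-c}x_1=x^m$.

For $r=2$, Lemma 3 gives
$$\Theta'_E=[\widetilde U](1+f_1+f_2)=[\widetilde U]\,\frac{1-x_1x_2}{(1-x_1)(1-x_2)},$$
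and $x_1x_2=x^m$ because $\alpha_1+\alpha_2=0$.

So **if $E$ is neither lowest nor conic, the denominator $1-x_E$ cancels from $f_E\Theta_E$.**

### Proof of (a)

We must perform all these cancellations at once. Since $\mathcal M$ is not a domain, we lift (1) to the polynomial ring $A$ over $\mathbb Z[\mathbb L^{\pm1}]$ with one variable for each isomorphism class of $\hat\mu$-varieties:

- Lift each $[\mu_e]$, and $[\widetilde C]$ for non-rational $C$, to its variable.
- Lift $[\widetilde C]$ for rational $C$ to $(\mathbb L+1)[\mu_e]$.
- If $E$ is neither lowest nor conic, lift $[\widetilde U]$ and $[\widetilde E^\circ]$ by the formulas in Lemma 3 and (6).
- Lift the other $[\widetilde E^\circ]$ arbitrarily.

Every identity used in the cancellation holds for these lifts. Let $Z'$ be the resulting lift of $Z$.

The ring $A[T]$ is factorial. If $w_E\ne w_{E'}$, then $1-x_E$ and $1-x_{E'}$ are coprime. Indeed, a common factor has unit constant term and divides $x_E^{N_{E'}}-x_{E'}^{N_E}$, which is a nonzero element of $A$ times a power of $T$.

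Let $p\in A[T]$ be a prime that divides no $1-x_E$ with $E$ lowest or conic. The components with $p\mid1-x_E$ all have the same weight, so they are pairwise disjoint by Corollary 2. The terms of $Z'$ that involve them therefore add up to $\sum f_E\Theta_E$. By the cancellation, $p$ does not occur in the denominator of this sum.

Hence the reduced denominator of $Z'$ divides a power of $\prod(1-x_E)$, the product taken over the lowest and conic components. Mapping $A[[T]]$ to $\mathcal M[[T]]$ gives (a). ∎

### Proof of (b)

By (a), there are no poles other than those stated. By (1) and Corollary 2, the orders are at most those stated.

For the lower bounds, let $\chi_v:\mathcal M\to\mathbb R$ be the virtual Poincaré polynomial, evaluated at a large real number $v$. It sends $\mathbb L$ to $v^2$. The Poincaré polynomial of a nonempty variety has positive leading coefficient, so $\chi_v$ is positive on the finitely many varieties in (1).

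Let $Z_v\in\mathbb R(T)$ be the image of $Z$. Fix a weight $w$ and put $\tau=1-v^{-2w}T$. The polynomial $1-v^{2a}T^b$ vanishes at $\tau=0$ only if $a/b=-w$, and then to first order. So the order of $Z$ at $-w$ is at least the order of the pole of $Z_v$ at $\tau=0$.

If $E$ has weight $w$, then as $\tau\to0$,
$$\tau f_E\to\frac1{N_E},\qquad f_C\to\frac1{v^{2\alpha_C}-1}\quad\text{if }\alpha_C\ne0 .$$

Suppose first that $w$ is the minimal weight. If there is a single lowest component, then all its $\alpha_C$ are positive, so $\tau Z_v$ has a positive limit. If there are several, then two of them meet by Corollary 2, so $\tau^2Z_v$ has a positive limit.

Suppose now that $w$ is not minimal. Then $\lim\tau Z_v=\sum_{w_E=w}\lim\chi_v(\Theta_E)/N_E$. The removable curves contribute $0$, and so do the components that are not conic, by (7). For a conic component with $N_E=2e$, we have $\chi_v(\widetilde U)=e\,v^2(v^2+1)$ and $\chi_v(\widetilde C_1)=e(v^2+1)$. Hence
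$$\lim\chi_v(\Theta_E)=e(v^2+1)\Big(v^2+\frac{v^2-1}{v^{-1}-1}\Big)=-e\,v(v^2+1).$$
Therefore
$$\lim_{\tau\to0}\tau Z_v=-\tfrac12\,v(v^2+1)\cdot\#\{E\text{ conic}:w_E=w\},$$
which is nonzero whenever some conic component has weight $w$. ∎

### Proof of (d)

By (a), it suffices to show that $\xi=\exp(-2\pi i\,w_E)$ is an eigenvalue of $\sigma$ when $E$ is lowest or conic. If $E$ is lowest, then $-w_E$ is the largest pole by (b), and (II) applies. If $E$ is conic, then $\xi^{N_E/2}=(-1)^{\nu_E}=-1$, and (c) applies. ∎

## References

[BN] E. Bultot, J. Nicaise, *Computing motivic zeta functions on log smooth models*, Math. Z. 295 (2020); arXiv:1610.00742.

[CM] B. Crauder, D. R. Morrison, *Triple-point-free degenerations of surfaces with Kodaira number zero*, in: The Birational Geometry of Degenerations, Progr. Math. 29, Birkhäuser, 1983, 353–386.

[HN] L. H. Halle, J. Nicaise, *Motivic zeta functions of degenerating Calabi–Yau varieties*, Math. Ann. 370 (2018); arXiv:1701.09155.

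[J] A. Jaspers, *The monodromy property for K3 surfaces allowing a triple-point-free model*, PhD thesis, 2017; arXiv:1706.07086.

[Kn] D. Knutson, *Algebraic Spaces*, Lecture Notes in Math. 203, Springer, 1971.

[Lo] F. Loeser, *Fonctions d'Igusa p-adiques et polynômes de Bernstein*, Amer. J. Math. 110 (1988), 1–21.

[L1] L. Lunardon, *Multiple poles of the motivic zeta functions and the monodromy property*, PhD thesis, Imperial College London.

[L2] L. Lunardon, *What is the monodromy property for degenerations of Calabi–Yau varieties?*, arXiv:1810.12989.

[LN] L. Lunardon, J. Nicaise, *Birational invariance of motivic zeta functions of K-trivial varieties, and obstructions to smooth fillings*, arXiv:2401.17772.

[St] The Stacks Project, chapter *More on Cohomology of Spaces*, section *Proper base change*.

[V] W. Veys, *Poles of Igusa's local zeta function and monodromy*, Bull. Soc. Math. France 121 (1993), 545–598.
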